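\documentclass{amsart}
\usepackage{fullpage,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newenvironment{remark}{\par\smallskip$\triangleleft$\,\,{\bf Remark:}}{$\triangleright$\par\smallskip}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Zy}{\mathcal{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cl}{Cl}

\title[Direct and converse theorems for varying weights]
{Direct and converse theorems on the asymptotic behavior of polynomials orthogonal on the unit circle with exponentially varying nonanalytic weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the polynomial of degree $n$ orthogonal on the unit circle with respect to $e^{-nV}$, assuming only that $V$ is H\"older continuous. For every such $V$ we determine the exact exponent of the error in Szeg\H{o}'s asymptotic formula. It is given by the smoothness of the quantile function of the equilibrium measure. For doubling equilibrium measures we also find a necessary and sufficient condition for convergence. Some singular measures satisfy it, whereas the formula can fail for a $C^\infty$ field whose equilibrium density vanishes at just one point. Finally, the formula holds uniformly up to the circle with a power rate if and only if the density is positive and H\"older continuous. In that case we obtain the optimal error bounds, improving those of McLaughlin and Miller.
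\end{abstract}
\maketitle

\section{Introduction}
\subsection{Polynomials orthogonal with respect to varying weights.}
Let $V$ be a real function on the unit circle with Fourier coefficients $V_j$. Our only standing assumption is that $V$ is H\"older continuous with some exponent $\nu\in(0,1)$. Let $\pi_n$ be the monic orthogonal polynomial of degree $n$ for the measure $e^{-nV(\theta)}d\theta/2\pi$, and let $1/\gamma_n$ be its norm. Following \cite{MM}, put
\[
N(z):=\sum_{j\ge1}V_{-j}z^{-j}\quad(|z|\ge1),\qquad \kappa(\theta):=\theta+2\Im N(e^{i\theta}).
\]
Szeg\H{o}'s formulae for a fixed weight \cite{Szego}, applied formally, predict that
\begin{equation}
F_n(z):=\pi_n(z)z^{-n}e^{-nN(z)}\to1,\qquad E_n:=1-\gamma_n^2e^{-nV_0}\to0.
\label{eq:szego}
\end{equation}
The phase $\kappa$ is H\"older continuous. If it is nondecreasing, then $d\mu:=d\kappa/2\pi$ is the equilibrium measure, since a comparison of Fourier coefficients gives
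\begin{equation}
V(\theta)-V_0=\int\log|e^{i\theta}-e^{iy}|^2\,d\mu(y).
\label{eq:potential}
\end{equation}

McLaughlin and Miller \cite[Theorems 4.1 and 4.2]{MM} assumed that $\kappa'>0$ and that $V\in C^{k-1,1}$ with $k\ge2p+2$. With their $\overline\partial$ steepest descent method they proved, for $\rho>1$, that
\begin{equation}
\sup_{|z|\ge\rho}|(F_n-1)^{(p)}|=O\Big(\frac{\log n}{n^{2(k-1)}}\Big),\qquad
\sup_{|z|\ge1}|(F_n-1)^{(p)}|=O\Big(\frac{\log n}{n^{k-2p-1}}\Big).
\label{eq:MM}
\end{equation}
On an interval, Totik \cite[Theorem 14.4]{Totik} obtained exterior asymptotics for absolutely continuous equilibrium measures whose densities are bounded above and below away from the endpoints. Levin and Lubinsky \cite{LL} treated mean and pointwise asymptotics for fields with a H\"older continuous derivative. Denisov and Yattselev \cite{DY} recently extended Totik's theorem to more general reference measures and to moving supports.

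All of these results give sufficient conditions. The closest necessary and sufficient condition known to us concerns a different problem, uniform approximation by weighted polynomials. Totik and Varj\'u \cite{TV}, following Benko \cite{Benko}, showed that this problem is governed by the asymptotic equality of the equilibrium masses of adjacent intervals of equal length. Here we ask for which $V$, and at what rate, \eqref{eq:szego} holds.

\subsection{The essence of the method.}
The number $E_n$ is the squared distance from the constant $1$ to a space of weighted polynomials. It is bounded below by the squared norm of the negative frequency part of $e^{in\kappa}$. Two exact identities, \eqref{eq:Rcoef} and \eqref{eq:sumrule}, express these negative frequency parts through the inverse function $\kappa^{-1}$. They yield the converse theorems.

For the direct theorems we solve a system of Hankel equations, of the kind introduced by Geronimo and Case \cite{GC}, on the part of the circle where $\kappa$ is nearly linear. An outer function suppresses the rest, and a discretization of $\mu$ in the manner of \cite{Totik} removes the residual error. Cutting off by outer functions is a standard device in the theory of Hardy spaces; see \cite{Kislyakov}. The kernel in \eqref{eq:Rcoef} is, after a change of variable, the one whose Fourier coefficients are studied in \cite{FVW} as the Grunsky coefficients of a circle homeomorphism.

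\subsection{Outline and summary of results.}
In \S\ref{sec:problem} we set up the approximation problem. The results outside the circle are stated in \S\ref{sec:outstate}. They include the exact exponent of $E_n$ for every H\"older field, a criterion for convergence in the doubling case, and counterexamples. The results up to the circle are stated in \S\ref{sec:unifstate}. They sharpen both estimates in \eqref{eq:MM} and provide a converse to the second.

One question is not settled completely. Without doubling, our necessary condition and our sufficient condition for $E_n\to0$ differ by a power of a logarithm. We show that the necessary condition is not sufficient, even when strengthened by one logarithm, but we do not find the best power.

\subsection{Notation.}
Functions on the circle are regarded as $2\pi$-periodic, $dm=d\theta/2\pi$, and $\|\cdot\|$ is the norm of $L^2(m)$. The projection onto negative frequencies is $P_-$, and $P_+=I-P_-$ projects onto $H^2$. The conjugate function is $\tilde f$. Thus $V-V_0$ is conjugate to $\kappa-\theta$, and we may specify a field by prescribing $\kappa$ up to an irrelevant additive constant. We write $\Delta_hf(t)=f(t+h)-f(t)$, and we set
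\[
u_n:=e^{in\kappa},\qquad a_n:=\|P_-u_n\|,\qquad c_n:=\int u_n\,dm,\qquad b_n:=2a_n^2+|c_n|^2,\qquad G_n:=P_-u_n+\tfrac12c_n.
\]
Constants $C,c>0$ may depend on $V$ and on fixed parameters, but not on $n$ or $h$.

For the H\"older seminorm of any order $\nu\in(0,1)$ and for $M\ge2$ we have the classical bounds \cite{Zygmund}
\begin{equation}
[P_-f]_\nu\le C[f]_\nu,\qquad \|P_-f\|_\infty\le C\big(\|f\|_\infty\log M+M^{-\nu}[f]_\nu\big).
\label{eq:privalov}
\end{equation}
Since $[u_n]_\nu\le Cn$, it follows that $\|G_n\|_\infty\le C\log(n+1)$.

The H\"older--Zygmund class $\Zy^s$, $s>0$, consists of the continuous $f$ with $\|\Delta_h^kf\|_\infty=O(h^s)$ for an integer $k>s$. Equivalently, $f$ can be approximated by trigonometric polynomials of degree $M$ with error $O(M^{-s})$. It equals $C^s$ for noninteger $s$, and $C^{k-1,1}\subset\Zy^k$. It is preserved by conjugation, by composition with smooth functions and, for $s>1$, by inversion of diffeomorphisms.

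We call $\mu$ \emph{doubling} if $\kappa$ is nondecreasing and $\mu(2I)\le C\mu(I)$ for all intervals $I$. In that case there are $a,b>0$ such that
\begin{equation}
c\,(|I|/|I'|)^{b}\le\mu(I)/\mu(I')\le C(|I|/|I'|)^{a}\quad\text{for all intervals }I\subset I'.
\label{eq:doubling}
\end{equation}

\section{The Approximation Problem for the Orthogonal Polynomials}
\label{sec:problem}
Let $\K_n$ be the space of functions $Qz^{-n}e^{-nN}$, where $Q$ is a polynomial of degree at most $n$. On the circle $u_n=z^ne^{n(N-\overline N)}$, and $e^{\pm n\overline N}\in H^\infty$. Therefore
\[
\K_n=\{F\in\overline{H^2}:\ u_nF\in H^2\}.
\]

\begin{prop}\label{prop:dist}
The orthogonal projection of $1$ onto $\K_n$ is $(1-E_n)F_n$, and
\[
a_n^2\le E_n=\dist(1,\K_n)^2,\qquad \|F_n-1\|^2=\frac{E_n}{1-E_n}.
\]
If $\kappa$ is not nondecreasing, then $1-E_n$ tends to zero exponentially.
\end{prop}
\begin{proof}
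The function $F_n\in\K_n$ has mean one and is orthogonal to the elements of $\K_n$ with mean zero. Also $\|F_n\|^2=1/(1-E_n)$. This gives the identities. The inequality holds because $P_-u_n=P_-(u_n(1-F))$ for all $F\in\K_n$.

Suppose that $\|F_n\|^{1/n}\to1$ along a subsequence. The zeros of $\pi_n$ lie in $|z|<1$. Hence $n^{-1}\log|F_n|$ is harmonic for $|z|>1$, vanishes at infinity, and is at most $o(1)$ on compact sets. By Harnack's inequality it tends to zero locally uniformly, so $z\pi_n'/(n\pi_n)\to1+zN'$. The real part of the left side exceeds $1/2$. Thus $1+2\Re(zN')\ge0$, which says that $\theta+2\Im N(re^{i\theta})$ is nondecreasing for each $r>1$. Let $r\downarrow1$.
\end{proof}

In particular, $E_n\to0$ is equivalent to Szeg\H{o}'s formula $\gamma_ne^{-nV_0/2}F_n\to1$ for the orthonormal polynomials, uniformly on each set $|z|\ge\rho>1$. To transfer rates from $E_n$ to $F_n$ we use the Poisson integral $c_n(w)$ of $u_n$ at $|w|<1$. Note that $c_n(0)=c_n$.

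\begin{lemma}\label{lem:poisson}
If $a_n\to0$, then $c_n(w)\to0$ locally uniformly, and $\kappa$ is not constant on any interval. If $a_n=O(n^{-\alpha})$ with $\alpha>0$, then $c_n(w)=O(n^{-\alpha})$ locally uniformly.
\end{lemma}
\begin{proof}
We have $\|u_ju_k-P_+u_j\,P_+u_k\|_1\le a_j+a_k$, and the Poisson integral is multiplicative on $H^2$ functions. So, locally uniformly in $w$,
\begin{equation}
|c_{j+k}(w)|\le|c_j(w)||c_k(w)|+C(a_j+a_k).
\label{eq:mult}
\end{equation}
The $c_n(w)$ are the Fourier coefficients of the image of harmonic measure under $\kappa$. This is a probability measure but not a point mass. By Wiener's lemma there is $q<1$ with $|c_j(w)|\le q$ for infinitely many $j$. In \eqref{eq:mult} let $k\to\infty$, and then let $j\to\infty$ through these values. This gives $c_n(w)\to0$. The convergence is locally uniform because the $c_n(w)$ are bounded harmonic functions. By Wiener's lemma again, the image of $m$ has no atoms, so $\kappa$ is not constant on any interval.

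Finally, the maximum $s_n$ of $|c_n(w)|$ on a compact set satisfies $s_n\le o(1)s_{\lfloor n/2\rfloor}+Cn^{-\alpha}$ when $a_n=O(n^{-\alpha})$. Induction gives $s_n=O(n^{-\alpha})$.
\end{proof}

\begin{prop}\label{prop:pointwise}
If $E_n\le1/2$ and $\rho>1$, then
\[
\sup_{|z|\ge\rho}|F_n(z)-1|\le C\sqrt{E_n}\Big(\sqrt{E_n}+\max_{|w|\le1/\rho}|c_n(w)|\Big).
\]
\end{prop}
\begin{proof}
Put $w=1/\overline z$ and $k_w(\zeta)=\zeta/(\zeta-w)$, so that $F(z)=\langle F,k_w\rangle$ for $F\in\overline{H^2}$. By Proposition~\ref{prop:dist},
\[
|1-(1-E_n)F_n(z)|\le\sqrt{E_n}\,\dist(k_w,\K_n).
\]
Let $\pi_n^*(\zeta)=\zeta^n\overline{\pi_n(1/\overline\zeta)}$ and $B=\pi_n/\pi_n^*$. On the circle $B=u_nF_n/\overline{F_n}$, so $|B-u_n|\le2|F_n-1|$. Hence $|B(w)|\le|c_n(w)|+C\sqrt{E_n}$. Now $k_w(\pi_n-B(w)\pi_n^*)$ is a polynomial of degree at most $n$, which means that $k_wF_n(1-B(w)\overline B)\in\K_n$. The distance of this function from $k_w$ is at most $C(\sqrt{E_n}+|B(w)|)$.
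\end{proof}

Two more tools will be used repeatedly.

\begin{lemma}\label{lem:hankel}
Let $|v|\le1$, and suppose that $\Gamma g:=P_-(vg)$ has norm at most $1/2$ as an operator from $H^2$ to $(H^2)^\perp$. Put
\[
X:=(I-\Gamma^*\Gamma)^{-1}1,\qquad Z:=\Gamma X,\qquad Y:=X-\overline vZ.
\]
Then $Y\in\overline{H^2}$, $\|Y-1\|\le\frac43\|P_-v\|$, and $vY=P_+(vX)+(1-|v|^2)Z$. If $v=u_n$, then $Y=F_n$.
\end{lemma}
\begin{proof}
Since $\Gamma^*Z=P_+(\overline vZ)$, we have $P_+Y=1$ and $Y-1=-P_-(\overline vZ)$. Also $Z=(I-\Gamma\Gamma^*)^{-1}P_-v$, which gives the bound. The formula for $vY$ follows from $Z=P_-(vX)$. If $v=u_n$, then $Y\in\K_n$ has mean one. Moreover $\langle F,Y\rangle=\langle F,X\rangle-\langle u_nF,Z\rangle=0$ for each $F\in\K_n$ of mean zero. These properties characterize $F_n$.
\end{proof}

For $f\in H^1$ let $f^*$ be the radial maximal function. The Hardy--Littlewood theorem gives $\|f^*\|_1\le C\|f\|_1$.

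\begin{lemma}\label{lem:parts}
If $f\in H^1$, $g\in C_c^1(\mathbb R)$ and $\xi>0$, then
\[
\Big|\int g(\theta)e^{i\xi\theta}f(e^{i\theta})\,d\theta\Big|\le\frac1\xi\int|g'|f^*\,d\theta.
\]
\end{lemma}
\begin{proof}
By dilation we may assume that $f$ is analytic on the closed disk. The function $\Phi(\theta)=e^{i\xi\theta}f(e^{i\theta})$ then has the primitive $-i\int_0^\infty\Phi(\theta+iy)\,dy$, whose modulus is at most $f^*/\xi$. Integrate by parts.
\end{proof}

\section{Asymptotics Outside the Circle}
\subsection{Asymptotic behavior of $\gamma_n$ and of $\pi_n(z)$ for $|z|>1$.}
\label{sec:outstate}
When $\kappa$ is strictly increasing, let $\eta:=\kappa^{-1}$. This is the quantile function of $\mu$. We also introduce the logarithmic difference quotient
\[
R(x,t):=\log\left|\frac{e^{i\kappa(x)}-e^{it}}{e^{ix}-e^{i\eta(t)}}\right|.
\]
For $\alpha>0$, we say that \emph{condition $(S_\alpha)$} holds if $\kappa$ is strictly increasing and
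\[
\iint|\Delta_h^kR(x,t)|^2\,dm(x)\,dm(t)=O(h^{2\alpha+1})\quad\text{as }h\downarrow0.
\]
The differences act on $t$, and $k>\alpha+1/2$ is an integer whose choice will be seen not to matter.

\subsubsection{General theorems.}
\begin{theorem}[Rate of convergence]\label{thm:rate}
Let $V$ be H\"older continuous and let $\alpha>0$.
\begin{itemize}
\item[(a)] If $E_n=O(n^{-2\alpha})$, then $(S_\alpha)$ holds.
\item[(b)] If $(S_\alpha)$ holds, then $E_n=O(n^{-2\alpha}(\log n)^{8+12\alpha})$. If in addition $\mu$ is doubling, then $E_n=O(n^{-2\alpha})$. In each case the same bound holds for $\sup_{|z|\ge\rho}|(F_n-1)^{(p)}|$, for all $\rho>1$ and $p\ge0$.
\item[(c)] For $\alpha<1$, condition $(S_\alpha)$ holds if and only if $\kappa$ is strictly increasing, $\eta$ is absolutely continuous, and $\|\Delta_h\sqrt{\eta'}\|=O(h^\alpha)$.
\end{itemize}
\end{theorem}

Parts (a) and (b) give at once the exponent of the error.

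\begin{corollary}
For every H\"older continuous $V$, with the convention $\sup\emptyset=0$,
\[
\limsup_{n\to\infty}\frac{\log E_n}{\log n}=-2\sup\{\alpha>0:\ (S_\alpha)\text{ holds}\}.
\]
\end{corollary}

\begin{remark}
Suppose that $\kappa'$ is smooth and positive except at $0$, where it is $|\theta|^a$ times a smooth positive function, with $a>0$. Then $\mu$ is doubling and $\|\Delta_h\sqrt{\eta'}\|^2\asymp h^{1/(1+a)}$. So $E_n=O(n^{-1/(1+a)})$, and the exponent is exact. For $V=\cos\theta$ this is the order $n^{-1/3}$ that appears at the critical point in \cite{BDJ}.
\end{remark}

\begin{theorem}[Convergence]\label{thm:conv}
Let $V$ be H\"older continuous.
\begin{itemize}
\item[(a)] If $E_n\to0$, then $\kappa$ is strictly increasing and
\begin{equation}
\int|\eta(t+h)-2\eta(t)+\eta(t-h)|\,dm(t)=o(h)\quad\text{as }h\downarrow0.
\label{eq:smooth}
\end{equation}
\item[(b)] If $\mu$ is doubling, then $a_n^2\le E_n\le Ca_n^2$, and $E_n\to0$ if and only if \eqref{eq:smooth} holds.
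\item[(c)] If $\kappa$ is strictly increasing and $\|\Delta_h^2\eta\|_1=O(h|\log h|^{-11})$, then $E_n\to0$.
\end{itemize}
\end{theorem}

\begin{remark}
Condition \eqref{eq:smooth} holds whenever $\eta$ is absolutely continuous, that is, whenever $\kappa'>0$ almost everywhere. Thus (b) covers all doubling densities.

It also covers some singular $\mu$. There are singular probability measures on the circle for which the ratio of the masses of adjacent arcs of equal length $h$ tends to $1$ uniformly as $h\to0$; see \cite{AAN,Canton}. Take such a measure as $d\eta/2\pi$. Then $\eta$ is quasisymmetric and satisfies \eqref{eq:smooth}. Its inverse $\kappa$ is quasisymmetric too, so $\mu$ is doubling and $V$ is H\"older continuous. Hence \eqref{eq:szego} holds although $\kappa'=0$ almost everywhere.
\end{remark}

\subsubsection{More specific weights.}
One might expect \eqref{eq:smooth}, or at least the condition $\kappa'>0$ almost everywhere, to be sufficient in general. This is false.

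\begin{theorem}\label{thm:examples}\
\begin{itemize}
\item[(a)] There is $V\in C^\infty$ such that $\kappa'>0$ except at one point of the circle, but $\gamma_n^2e^{-nV_0}\to0$ along a subsequence.
\item[(b)] Let $\omega(h)$ be $h^{1/4}$ or $1/|\log h|$. There is a H\"older continuous $V$ with $\kappa'\ge1/20$ almost everywhere and $\|\Delta_h^2\eta\|_1=O(h\,\omega(h))$, such that $E_n\ge c\,\omega(1/n)\log n$ for infinitely many $n$.
\end{itemize}
\end{theorem}

The second choice of $\omega$ shows that $11$ cannot be replaced by $1$ in Theorem~\ref{thm:conv}(c). With the first choice $(S_{1/8})$ holds, by \eqref{eq:DL1} and \eqref{eq:bD} below. So the logarithmic factor in Theorem~\ref{thm:rate}(b) cannot simply be deleted.

\subsection{Identities relating $e^{in\kappa}$ to the inverse phase.}
Throughout this subsection $\kappa$ is strictly increasing. We first show that $b_n$ is controlled by its averages.

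\begin{lemma}\label{lem:average}
For $n\ge2$ we have $b_n\le Cn^{-1}\sum_{n/3\le j\le2n/3}b_j$.
\end{lemma}
\begin{proof}
Let $g=P_+u_j$, and let $\chi$ be the outer function with $\chi(0)>0$ and $|\chi|=\min(1,1/|g|)$. Since $\log^+|g|\le|g-u_j|$, we have $\|1-\chi\|\le\|\log\chi\|\le\sqrt2\,a_j$. Thus $|\chi g|\le1$ and $\|u_j-\chi g\|\le3a_j$.

The distance $d_k$ from $u_k$ to $zH^2$ satisfies $d_k^2\le b_k\le2d_k^2$. Multiply the best approximant to $u_k$ by $\chi g$. This gives $d_{j+k}\le3a_j+d_k$, so $b_n\le C(b_j+b_{n-j})$. Now average over $j$.
\end{proof}

\begin{prop}\label{prop:R}
For every $x$, the function $R(x,\cdot)$ is in $L^2$, has mean $(V_0-V(x))/2$, and satisfies
\begin{equation}
\int R(x,t)e^{int}\,dm(t)=-\frac{G_n(x)}{n},\qquad n\ge1.
\label{eq:Rcoef}
\end{equation}
Condition $(S_\alpha)$ is equivalent to $b_n=O(n^{-2\alpha})$.
\end{prop}
\begin{proof}
Square integrability follows from the H\"older continuity of $\kappa$, and the mean is given by \eqref{eq:potential}. The numerator in $R$ contributes $-u_n(x)/(2n)$ to the integral. The denominator contributes
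\[
-\int\log|e^{ix}-e^{iy}|\,u_n(y)\,d\mu(y).
\]
Integration by parts shows that the $k$th Fourier coefficient of $u_n\,d\mu$ is $(k/n)\hat u_n(k)$. So the last expression is the continuous function of $x$ with Fourier coefficients $\operatorname{sgn}(k)\hat u_n(k)/(2n)$. Adding the two contributions gives \eqref{eq:Rcoef}.

By Parseval's identity, the integral in $(S_\alpha)$ equals
\[
2\sum_{j\ge1}j^{-2}\|G_j\|^2\,|2\sin(jh/2)|^{2k},
\]
and $b_j/4\le\|G_j\|^2\le b_j$. This is $O(h^{2\alpha+1})$ if $b_j=O(j^{-2\alpha})$. For the converse take $h=1/n$, keep the terms with $n/3\le j\le2n/3$, and apply Lemma~\ref{lem:average}.
\end{proof}

The second identity involves Clausen's function $\Cl(x):=\sum_{k\ge1}k^{-2}\sin kx$.

\begin{prop}\label{prop:sum}
For $h>0$,
\begin{equation}
\sum_{n\ge1}b_n\frac{\sin nh}{n^2}=\Cl(h)-\int\Cl(\Delta_h\eta)\,dm.
\label{eq:sumrule}
\end{equation}
\end{prop}
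\begin{proof}
Substitute $t=\kappa(\theta)$ and integrate by parts. This shows that, for $k\ge1$ and $n\ne0$, the $n$th Fourier coefficient of $e^{ik\eta}$ is $(k/n)\overline{\hat u_n(k)}$. Parseval's identity then gives
\[
\int\sin(k\Delta_h\eta)\,dm=\sum_{n\ge1}\frac{k^2}{n^2}\big(|\hat u_n(k)|^2-|\hat u_n(-k)|^2\big)\sin nh.
\]
Divide by $k^2$ and sum over $k$, using $\sum_{k\ge1}(|\hat u_n(k)|^2-|\hat u_n(-k)|^2)=1-b_n$.
\end{proof}

To use this identity, put
\[
f_h:=\sqrt{\Delta_h\eta/h},\qquad D(h):=\|\Delta_hf_h\|^2.
\]

\begin{corollary}
For $0<h\le1$ and $n\ge2$,
\begin{gather}
D(h)\le h^{-1}\|\Delta_h^2\eta\|_1\le2\sqrt{D(h)},\qquad \max\Delta_h\eta\le C\big(h+\sqrt{D(h)}\big),\label{eq:DL1}\\
D(h)\le Ch^2+C\sum_{j\ge1}b_j\min\Big(jh^2,\frac1{j^2h}\Big),\label{eq:Db}\\
b_n\le C\Big(n^{-2}+\sup_{h\le1/n}D(h)\Big).\label{eq:bD}
\end{gather}
\end{corollary}
\begin{proof}
Write $A=\Delta_h\eta(t)$ and $B=\Delta_h\eta(t+h)$. Both have mean $h$, and $hD(h)=\|\sqrt A-\sqrt B\|^2$. The first pair of inequalities in \eqref{eq:DL1} follows from $|A-B|=|\sqrt A-\sqrt B|(\sqrt A+\sqrt B)$. Next, $g(t)=h^{-1}\int_t^{t+h}\Delta_h\eta$ has mean $h$ and derivative $h^{-1}\Delta_h^2\eta$. Since $\Delta_h\eta(t)\le g(t-h)+g(t)$, the last inequality in \eqref{eq:DL1} follows.

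On $[0,2\pi]$ we have $\Cl(x)=x-x\log x+\Theta(x)$, where $\Theta(0)=0$ and $\Theta'(x)=\log\frac{x}{2\sin(x/2)}$ is increasing. Hence $\Psi(A,B):=\Theta(A+B)-\Theta(A)-\Theta(B)$ lies between $0$ and $C(A+B)^3$. Subtract \eqref{eq:sumrule} at $2h$ from twice \eqref{eq:sumrule} at $h$. The result is
\[
\Sigma(h):=\sum_{j\ge1}b_j\frac{2\sin jh-\sin2jh}{j^2}
=\int\Big(A\log\frac{2A}{A+B}+B\log\frac{2B}{A+B}+\Psi(A,B)\Big)dm-\Psi(h,h).
\]
The sum of the two logarithmic terms is comparable to $(A-B)^2/(A+B)$, hence to $(\sqrt A-\sqrt B)^2$. By \eqref{eq:DL1}, $\int(A+B)^3dm\le Ch(h^2+D(h))$. Therefore
\[
c\,hD(h)-Ch^3\le\Sigma(h)\le Ch\big(D(h)+h^2\big).
\]
The left inequality gives \eqref{eq:Db}. Integrating the right one over $0<h<1/n$ gives
\[
\sum_{j\ge1}b_j\frac{(1-\cos(j/n))^2}{j^3}\le\frac C{n^2}\Big(n^{-2}+\sup_{h\le1/n}D(h)\Big).
\]
All terms on the left are nonnegative, so \eqref{eq:bD} follows from Lemma~\ref{lem:average}.
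\end{proof}

\subsection{Construction of approximating polynomials.}
We continue to assume that $\kappa$ is strictly increasing. The first step corrects a function that nearly belongs to $\K_n$.

\begin{prop}\label{prop:correct}
There is $C_0$ such that $\dist(F,\K_n)\le n^{C_0}\|P_-(u_nF)\|$ for all $F\in\overline{H^2}$ and $n\ge2$. If $\mu$ is doubling, then $n^{C_0}$ may be replaced by a constant.
\end{prop}
\begin{proof}
Suppose that $q\in\K_n$ has no zeros on the circle, and let $e=P_-(u_nF)$. Both $\overline q$ and $u_nq$ are in $H^\infty$. Hence $F-qP_-(e/(u_nq))\in\K_n$, and
\[
\dist(F,\K_n)\le\|q\|_\infty\|1/q\|_\infty\|e\|.
\]
It is therefore enough to find $q$ with $|\log|q||\le C\log n$, or with $|\log|q||\le C$ in the doubling case.

Divide the circle into $n$ arcs $I_j$ of mass $1/n$, with lengths $l_j$ and centers of mass $y_j$. H\"older continuity gives $l_j\ge s_0:=cn^{-1/\nu}$. By the Fej\'er--Riesz theorem there is a polynomial $Q$ of degree $n$ with $|Q(e^{i\theta})|^2=\prod_j(|e^{i\theta}-e^{iy_j}|^2+l_j^2)$. Let $q=Qz^{-n}e^{-nN}$. By \eqref{eq:potential}, $\log|q(e^{i\theta})|^2=\sum_j\tau_j$, where
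\[
\tau_j:=n\int_{I_j}\log\frac{|e^{i\theta}-e^{iy_j}|^2+l_j^2}{|e^{i\theta}-e^{iy}|^2}\,d\mu(y).
\]
Let $d(y)$ be the arc distance from $\theta$ to $y$, and let $d_j=\min_{I_j}d$. If $d_j\ge l_j$, expand the logarithm of the denominator about $y_j$. The linear term integrates to zero, so $|\tau_j|\le Cl_j^2/d_j^2$. If $d_j<l_j$, the numerator is comparable to $l_j^2$, and so
\begin{equation}
|\tau_j|\le C+2n\int_{I_j}\log^+\frac{l_j}{d(y)}\,d\mu(y)=C+2\int_0^{l_j}n\mu(I_j\cap\{d<s\})\frac{ds}s.
\label{eq:near}
\end{equation}

For the arcs with $d_j\ge s_0$ these bounds give
\[
|\tau_j|\le C\log(1+l_j/d_j)\le C\int_{I_j}\frac{dy}{d(y)},
\]
and the sum is $O(\log n)$. At most four arcs remain. Each of them contributes $O(\log n)$, because $n\mu(I_j\cap\{d<s\})\le\min(1,Cns^\nu)$.

Now let $\mu$ be doubling. By \eqref{eq:doubling} the right side of \eqref{eq:near} is bounded, so $|\tau_j|\le C\min(1,l_j/d_j)^2$ for all $j$. Let $I_*$ be the arc containing $\theta$, with length $l_*$. Let $I'$ be the convex hull on the line of $I_*$ and the translate of $I_j$ nearest to $\theta$. Neighboring arcs have comparable lengths, so $|I'|\le C(d_j+l_j)$. Since $\mu(I_j)=\mu(I_*)$, \eqref{eq:doubling} gives $l_j/|I'|\le C(l_*/|I'|)^\delta$ with $\delta=a/b$. Thus
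\[
|\tau_j|\le C\frac{l_j^2}{|I'|^2}\le C\frac{l_j\,l_*^\delta}{|I'|^{1+\delta}}\le C\int_{I_j}\frac{l_*^\delta\,dy}{(l_*+d(y))^{1+\delta}},
\]
and the sum is bounded.
\end{proof}

The next estimate is the main step in the absence of doubling. It replaces the loss $n^{C_0}$ by logarithmic losses.

\begin{prop}\label{prop:local}
Suppose that $b_n=O((\log n)^{-3})$, and write $\Lambda=\log n$. For each fixed $A>0$ and all large $n$,
\[
\sqrt{E_n}\le C\big(a_n+\Lambda^4\sigma_n+n^{-A}\big),\qquad\text{where}\quad\sigma_n:=\sum_{j>n\Lambda^{-6}}\frac{\sqrt{b_j}}j.
\]
\end{prop}
\begin{proof}
\emph{Step 1: the exceptional set.} Let
\[
\mathcal B:=\Big\{x:\ \sum_{j>n\Lambda^{-6}}\frac{|G_j(x)|}j>\Lambda^{-3}\Big\}.
\]
By the inequalities of Chebyshev and Minkowski, $m(\mathcal B)\le\Lambda^6\sigma_n^2$. Put $h=2\pi/\lfloor n\Lambda^{-2}\rfloor$ and $\theta_i=\eta(ih)$. Call the index $i$ \emph{good} if $J_i:=[\theta_{i-2},\theta_{i+2}]$ contains a point $x\notin\mathcal B$, and \emph{bad} otherwise.

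Fix a good $i$ and such a point $x$. By \eqref{eq:Rcoef} the Fourier series of $R(x,\cdot)$ converges absolutely. It represents $R(x,t)$ for all $t\not\equiv\kappa(x)$, since $R(x,\cdot)$ is continuous there. Using $|G_j|\le C\log(j+1)$ for the terms with $j\le n\Lambda^{-6}$, we find that the oscillation of $R(x,\cdot)$ on $\kappa(J_i)$ is at most
\[
4\Lambda^{-3}+Ch\,n\Lambda^{-5}\le C\Lambda^{-3}.
\]
By \eqref{eq:Db} and \eqref{eq:DL1} we also have $|J_i|^2\le C\Lambda^{-3}$. Replacing the chords in $R$ by arcs therefore changes $R$ by $O(\Lambda^{-3})$. So the logarithm of $(\kappa(\theta)-\kappa(x))/(\theta-x)$ has oscillation $O(\Lambda^{-3})$ on $J_i$, and there is $\lambda_i>0$ with
\begin{equation}
\kappa(\theta)=\kappa(x)+\lambda_i(\theta-x)+O(h\Lambda^{-3})\quad\text{on }J_i.
\label{eq:linear}
\end{equation}
In particular, the four subintervals of $J_i$ have lengths comparable to $h/\lambda_i$.

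\emph{Step 2: the cutoffs.} Let $S$ be a fixed smooth nondecreasing function that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. The functions
\[
\psi_i(\theta):=S\Big(\frac{\theta-\theta_{i-1}}{\theta_i-\theta_{i-1}}\Big)-S\Big(\frac{\theta-\theta_i}{\theta_{i+1}-\theta_i}\Big)
\]
form a partition of unity. Let $\psi$ be the sum of $\psi_i$ over the good $i$. Let $\beta$ be the sum of $\psi_i$ over those $i$ for which one of $i-1,i,i+1$ is bad. Both functions are periodic. We have $\beta=1$ wherever $\psi\ne1$, and $\beta=0$ outside $\mathcal B$. With $K=(C_0+A)\Lambda$, define
\[
\chi:=\exp\big(-K(\beta+i\tilde\beta)\big)\in H^\infty,\qquad v:=\psi u_n\overline\chi/\chi=\psi u_ne^{2iK\tilde\beta}.
\]
Then $|\chi|\le1$, and
\begin{equation}
\|\chi-1\|+\|v-u_n\|\le CK\|\beta\|\le C\Lambda^4\sigma_n.
\label{eq:chi}
\end{equation}

\emph{Step 3: the Hankel operator with symbol $v$ is small.} Let $i$ be good. We have $0\le\beta\le1$ everywhere and $|\beta''|\le C(\lambda_i/h)^2$ on $J_i$. The formula
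\[
\tilde\beta'(\theta)=\frac1{4\pi}\int_0^\pi\frac{2\beta(\theta)-\beta(\theta+s)-\beta(\theta-s)}{\sin^2(s/2)}\,ds
\]
then gives $|\tilde\beta'|\le C\lambda_i/h$ on the support of $\psi_i$. Hence $|(\psi_ie^{2iK\tilde\beta})'|\le CK\lambda_i/h$. On the same support, \eqref{eq:linear} shows that $u_n$ is a unimodular constant times $e^{in\lambda_i\theta}$, up to an error $O(\Lambda^{-1})$. Apply Lemma~\ref{lem:parts} with $\xi=n\lambda_i$, and sum over the good $i$ in one period. For every $f\in H^1$ this gives
\[
\Big|\int vf\,dm\Big|\le\frac C\Lambda\|f\|_1+\frac{CK}{nh}\|f^*\|_1\le\frac C\Lambda\|f\|_1.
\]
If $g\in H^2$ and $Z\perp H^2$, then $g\overline Z\in H^1$. So $\|\Gamma\|\le C/\Lambda\le1/2$, and Lemma~\ref{lem:hankel} applies to $v$.

\emph{Step 4: the approximant.} With $X$ and $Y$ from that lemma, put $F=\overline\chi Y\in\overline{H^2}$. By \eqref{eq:chi},
\[
\|F-1\|\le\|\chi-1\|+\tfrac43\|P_-v\|\le C(a_n+\Lambda^4\sigma_n).
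\]
Where $\psi=1$ we have $|v|=1$, so $u_nF=\chi vY=\chi P_+(vX)$. Everywhere else $|\chi|=e^{-K}$. As $\|X\|$ and $\|Y\|$ are bounded, it follows that
\[
\|P_-(u_nF)\|\le\|u_nF-\chi P_+(vX)\|\le Ce^{-K}.
\]
Proposition~\ref{prop:correct} now gives $\dist(F,\K_n)\le Cn^{-A}$. Since $\sqrt{E_n}=\dist(1,\K_n)$, the proof is complete.
\end{proof}

\subsection{Proofs of theorems stated in \S\ref{sec:outstate}.}
\subsubsection{Proof of Theorem~\ref{thm:conv}.}
Suppose that $E_n\to0$. Proposition~\ref{prop:dist} and Lemma~\ref{lem:poisson} show that $\kappa$ is strictly increasing and that $b_n\to0$. By \eqref{eq:Db} we have $D(h)\to0$, and \eqref{eq:DL1} gives \eqref{eq:smooth}. This proves (a).

If $\mu$ is doubling, Proposition~\ref{prop:correct} with $F=1$ gives $E_n\le Ca_n^2$. By \eqref{eq:DL1} and \eqref{eq:bD}, condition \eqref{eq:smooth} implies $a_n\to0$. This proves (b).

Under the hypothesis of (c), the same inequalities give $b_n=O((\log n)^{-11})$. Then $\sigma_n=O(\Lambda^{-9/2})$, and Proposition~\ref{prop:local} gives $E_n=O(1/\log n)$. \qed

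\subsubsection{Proof of Theorem~\ref{thm:rate}.}
If $E_n=O(n^{-2\alpha})$, then $\kappa$ is strictly increasing by Theorem~\ref{thm:conv}(a). Also $b_n=O(n^{-2\alpha})$ by Proposition~\ref{prop:dist} and Lemma~\ref{lem:poisson}. So (a) follows from Proposition~\ref{prop:R}.

Conversely, $(S_\alpha)$ gives $b_n=O(n^{-2\alpha})$ and hence $\sigma_n=O(n^{-\alpha}\Lambda^{6\alpha})$. The two bounds on $E_n$ in (b) follow from Proposition~\ref{prop:local} and Theorem~\ref{thm:conv}(b). They pass to $F_n-1$ by Proposition~\ref{prop:pointwise} and Lemma~\ref{lem:poisson}, and to its derivatives by Cauchy's formula.

Let $\alpha<1$. By \eqref{eq:Db} and \eqref{eq:bD}, the bound $b_n=O(n^{-2\alpha})$ is equivalent to $D(h)=O(h^{2\alpha})$. Assume the latter. The value $f_{2h}(t)$ lies between $f_h(t)$ and $f_h(t+h)$, so $\|f_{2h}-f_h\|\le Ch^\alpha$. Hence $f_{2^{-j}h}$ converges in $L^2$ to some $f\ge0$ with $\|f-f_h\|\le Ch^\alpha$. The squares converge to $f^2$ in $L^1$, and they converge weakly to $d\eta$. Thus $d\eta=f^2dt$, and $\|\Delta_hf\|\le\sqrt{D(h)}+2\|f-f_h\|=O(h^\alpha)$.

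In the other direction, suppose that $d\eta=f^2dt$ with $f\ge0$. Then $f_h(t)$ is the quadratic mean of $f$ over $[t,t+h]$, and the triangle inequality gives $D(h)\le\|\Delta_hf\|^2$. This proves (c). \qed

\subsubsection{Proof of Theorem~\ref{thm:examples}.}
We make the weight oscillate on a short arc at a frequency that polynomials of degree $n$ cannot follow. Let $\mathcal P_r$ be the Poisson kernel, normalized to have mean one, and put
\[
g_r(s):=\int_0^s(\mathcal P_r-1)=2\sum_{l\ge1}\frac{r^l}l\sin ls.
\]
Then $|g_r|\le\pi$ and $\tilde g_r(s)=\log|1-re^{is}|^2$. Fix a function in $C_c^\infty(0,1)$ with values in $[0,9/10]$ that equals $9/10$ on $[1/4,3/4]$. Given an arc $I$ with $|I|\le1$, let $\zeta$ be this function rescaled to $I$.

\begin{lemma}\label{lem:bump}
Let $\kappa^0$ be the phase of a H\"older field $V^0$, and suppose that $\kappa^0$ has constant slope $\lambda>0$ on $I$. Let $0<r<1$, and put
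\[
k:=\frac{4n\lambda}3,\qquad \varphi(\theta):=\frac\lambda k\zeta(\theta)g_r(k\theta),\qquad \tau:=\frac1{(1-r)^2k|I|}.
\]
There are absolute constants $c,C>0$ such that, if $\tau\le c$, the field with phase $\kappa^0+\varphi$ satisfies
\[
-\log(1-E_n)\ge c|I|\log\frac1{1-r}-C|I|-C\tau.
\]
\end{lemma}
\begin{proof}
Normalize both fields to have mean zero, so that $V=V^0+\tilde\varphi$. The Fourier transform of $\zeta$ is $O(|I|^{-1}\xi^{-2})$. Hence, for $\xi\ge1$, the conjugate of $\zeta e^{i\xi\theta}$ is $-i\zeta e^{i\xi\theta}+O(1/(\xi|I|))$. Summing the series for $g_r$, and using $n\lambda/k=3/4$, we obtain
\[
e^{-nV}=e^{-nV^0}w(\theta,k\theta)e^{O(\tau)},\qquad w(\theta,s):=|1-re^{is}|^{-3\zeta(\theta)/2}=\sum_lw_l(\theta)e^{ils}.
\]
Jensen's inequality gives $w_0\ge1$, and on the middle half of $I$ we have $w_0\ge c(1-r)^{-7/20}$. For $l\ne0$ the function $w_l$ is supported in $I$. By the Cauchy--Schwarz inequality,
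\[
\sum_{l\ne0}\frac{|w_l'(\theta)|}{|l|}\le C\sup_s|\partial_\theta w|\le Ck\tau.
\]

Let $\pi_n$ be the orthogonal polynomial for $V$. Put $F=\pi_nz^{-n}e^{-nN^0}$, where $N^0$ is formed from $V^0$. Then $f:=e^{in\kappa^0}|F|^2$ is the product of the $H^2$ functions $e^{in\kappa^0}F$ and $\overline F$. On $I$, the function $|F|^2$ is a unimodular constant times $e^{-3ik\theta/4}f$. For $l\ge1$, Lemma~\ref{lem:parts} with $\xi=(l-3/4)k$ gives
\[
\Big|\int w_le^{ilk\theta}|F|^2\,dm\Big|\le\frac4{lk}\int|w_l'|f^*\,dm.
\]
The terms with $l\le-1$ are the complex conjugates of these. Together, the terms with $l\ne0$ therefore contribute at most $C\tau\|F\|^2\le C\tau\int w_0|F|^2dm$. Since $\int\log|F|\,dm\ge0$, Jensen's inequality yields
\[
\frac1{1-E_n}=\int|\pi_n|^2e^{-nV}dm\ge e^{-C\tau}\int w_0|F|^2\,dm\ge e^{-C\tau}\exp\int\log w_0\,dm.\qedhere
\]
\end{proof}

We note that $\lambda+\varphi'=\lambda(1-\zeta+\zeta\mathcal P_r(k\theta)+\zeta'g_r(k\theta)/k)$. This is at least $\lambda/20$ when $\tau$ is small.

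To prove (a), let $I_j=[2^{-j},\frac32\,2^{-j}]$ for $j\ge1$. First choose $r_j$ so that $|I_j|\log(1/(1-r_j))\ge j$. Next choose $k_j$ so large that $\tau_j$ is as small as required above. Finally choose increasing integers $n_j$ so large that $\lambda_j:=3k_j/(4n_j)\le2^{-j^2}$ and $\|\varphi_j\|_{C^j}\le2^{-j}$.

Because $\lambda_j$ decays so fast, there is a $C^\infty$ periodic function of mean one that equals $\lambda_j$ on each $I_j$ and is positive except at $0$. Let $\kappa$ be its primitive plus $\sum_j\varphi_j$. Then $V\in C^\infty$, and $\kappa'>0$ except at $0$. Lemma~\ref{lem:bump} with $\kappa^0=\kappa-\varphi_j$ gives $1-E_{n_j}\le Ce^{-cj}$.

To prove (b), let $n_j=2^{2^j}$ for large $j$, and take disjoint arcs $I_j$ with $|I_j|=\omega(1/n_j)$. Put $\lambda=1$, $r_j=1-n_j^{-1/10}$ and $\kappa=\theta+\sum_j\varphi_j$. The bounds $|\varphi_j|\le C/n_j$ and $|\varphi_j'|\le Cn_j^{1/10}$ show that $\kappa$ is H\"older continuous. Since $\tau_j=o(|I_j|)$, Lemma~\ref{lem:bump} gives the lower bound on $E_{n_j}$.

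It remains to estimate $\eta$. The map $\kappa$ preserves each $I_j$ and is the identity elsewhere. Thus $\eta'=1+\sum_j\phi_j$, where $\phi_j$ is supported in $I_j$, is bounded by $20$, and has total variation $\int_{I_j}|\kappa''|/(\kappa')^2\,d\theta$. Consider one period of $\mathcal P_{r_j}(k_j\theta)$, and let $\zeta_0$ be any value of $\zeta$ on it. On this period $|\zeta-\zeta_0|\le Cn_j^{-3/4}$. Also $\mathcal P_{r_j}\le Cn_j^{1/10}$ and $|\mathcal P_{r_j}'|\le Cn_j^{1/5}$. Therefore
\[
\kappa'=1-\zeta_0+\zeta_0\mathcal P_{r_j}(k_j\theta)+o(1),\qquad \kappa''=k_j\zeta_0\mathcal P_{r_j}'(k_j\theta)+o(k_j).
\]
The Poisson kernel has two intervals of monotonicity, so each period contributes $O(1)$ to the variation. Hence $\|\Delta_h\phi_j\|_1\le C|I_j|\min(1,n_jh)$. Summing over $j$ gives $\|\Delta_h^2\eta\|_1\le h\|\Delta_h\eta'\|_1\le Ch\,\omega(h)$. \qed

\section{Asymptotics up to the Circle}
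\subsection{Asymptotic behavior of $\pi_n(z)$ for $|z|\ge1$.}
\label{sec:unifstate}
For uniform convergence at a power rate, smoothness of $V$ and strict positivity of $\kappa'$ are both necessary.

\begin{theorem}\label{thm:uniform}
Let $V$ be H\"older continuous and let $\alpha>0$.
\begin{itemize}
\item[(a)] If $V\in\Zy^{1+\alpha}$ and $\kappa'>0$, then $E_n=O(n^{-2\alpha})$, and
\begin{align*}
\sup_{|z|\ge\rho}|(F_n-1)^{(p)}|&=O(n^{-2\alpha})&&\text{for all }p\ge0\text{ and }\rho>1,\\
\sup_{|z|\ge1}|(F_n-1)^{(p)}|&=O(n^{p-\alpha}\log n)&&\text{for }0\le p<1+\alpha.
\end{align*}
\item[(b)] If $\sup_{|z|\ge1}|F_n-1|=O(n^{-\alpha})$, then $V\in\Zy^{1+\alpha}$ and $\kappa'>0$.
\item[(c)] There is $V\in\Zy^{1+\alpha}$ with $\kappa'>0$ such that, for each integer $0\le p<1+\alpha$ and infinitely many $n$,
\[
\sup_{|z|\ge1}|(F_n-1)^{(p)}|\ge c\,n^{p-\alpha}\log n.
\]
If $1+\alpha=k$ is an integer, then $V$ can be taken in $C^{k-1,1}$.
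\end{itemize}
\end{theorem}

\begin{remark}
Take $\alpha=k-1$. Part (a) removes the logarithm from the first estimate in \eqref{eq:MM}. In the second it gains a factor $n^p$ and relaxes $k\ge2p+2$ to $k\ge\max(2,p+1)$. By (c), the resulting bound is optimal in $C^{k-1,1}$.
\end{remark}

\subsection{Asymptotic solution of the Hankel equations.}
For noninteger $q>0$, let $\|f\|_{q,n}$ be the $C^q$ norm of $\theta\mapsto f(\theta/n)$. This is an algebra norm, up to a constant independent of $n$. By \eqref{eq:privalov}, the projections $P_\pm$ have norm $O(\log n)$ with respect to it.

\begin{prop}\label{prop:expand}
Let $V\in\Zy^s$ with $s=1+\alpha$, let $\kappa'>0$, and let $0<q<s$ be noninteger. Then $a_n=O(n^{-\alpha})$. In the norm $\|\cdot\|_{q,n}$ we have $P_-u_n=O(n^{-\alpha}\log n)$ and
\begin{equation}
F_n=1-\overline{u_n}\,P_-u_n+O\big(n^{-2\alpha}(\log n)^2\big).
\label{eq:expand}
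\end{equation}
\end{prop}
\begin{proof}
Choose $\kappa_j$ so that $\kappa_j-\theta$ is a real trigonometric polynomial of degree at most $2^j$ and $\|\kappa-\kappa_j\|_\infty\le C2^{-js}$. By Bernstein's inequalities, $\kappa_j'\to\kappa'$ uniformly. They also show that on the strip $|\Im\theta|\le2^{1-j}$ we have $|\kappa_{j+1}-\kappa_j|\le C2^{-js}$ and $\kappa_j''=o(2^j)$. So for $j\ge j_0$ both $\Im\kappa_j$ and $\Im\kappa_{j+1}$ are at least $c2^{-j}$ on the line $\Im\theta=2^{-j}$. On that line $d_j:=e^{in\kappa_{j+1}}-e^{in\kappa_j}$ satisfies
\[
|d_j|\le Cn2^{-js}\exp(-cn2^{-j}).
\]

Let $e_j$ be the convolution of $d_j(\cdot+i2^{-j})$ with $\mathcal P_r$, where $r=\exp(-2^{-j})$. Then $P_-e_j=P_-d_j$ and
\[
\|e_j\|_{q,n}\le C(1+2^j/n)^q\,n2^{-js}\exp(-cn2^{-j}).
\]
The same construction applied to $e^{in\kappa_{j_0}}$ gives an exponentially small function. Summing, we obtain a function $e$ with $u_n-e\in H^\infty$ and $\|e\|_{q,n}\le Cn^{-\alpha}$. The bounds on $a_n$ and $P_-u_n$ follow.

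Now apply Lemma~\ref{lem:hankel} with $v=u_n$. We have $\Gamma g=P_-(eg)$ and $\Gamma^*Z=P_+(\overline eZ)$. These operators have norm $O(\delta)$, where $\delta=n^{-\alpha}\log n$, both in $L^2$ and with respect to $\|\cdot\|_{q,n}$. The Neumann series gives $X=1+O(\delta^2)$ and $Z=P_-u_n+O(\delta^3)$. Since $\|u_n\|_{q,n}\le C$, \eqref{eq:expand} follows.
\end{proof}

For the converse we use \eqref{eq:Rcoef} pointwise.

\begin{prop}\label{prop:invert}
If $\kappa$ is strictly increasing and $\|G_n\|_\infty=O(n^{-\alpha})$, then $V\in\Zy^{1+\alpha}$ and $\kappa'>0$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:R}, the functions $R(x,\cdot)$, extended by continuity, form a bounded set in $\Zy^\alpha$. For $|t-s|$ below a fixed constant,
\[
\eta(t)-\eta(s)=2\arcsin\Big(e^{-R(\eta(s),t)}\sin\frac{t-s}2\Big)=:(t-s)g_s(t).
\]
Here $g_s$ is a fixed smooth function of $t-s$ and $R(\eta(s),t)$. So it is bounded in $\Zy^\alpha$ near $s$, uniformly in $s$. It follows that $\eta'(s)=e^{-R(\eta(s),s)}$ is bounded above and below. For an integer $k>1+\alpha$ it also follows that
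\[
\Delta_h^k\eta(s)=kh\,(\Delta_h^{k-1}g_s)(s+h)=O(h^{1+\alpha}).
\]
Thus $\eta$ is a diffeomorphism of class $\Zy^{1+\alpha}$. So is $\kappa$, and conjugation gives $V\in\Zy^{1+\alpha}$.
\end{proof}

\subsection{Proof of the theorem stated in \S\ref{sec:unifstate}.}
\subsubsection{The direct estimates.}
In part (a) the measure $\mu$ is doubling, and $a_n=O(n^{-\alpha})$ by Proposition~\ref{prop:expand}. Theorem~\ref{thm:conv}(b) gives $E_n=O(n^{-2\alpha})$, and Theorem~\ref{thm:rate} then gives the bound for $|z|\ge\rho$. Next take $p<q<1+\alpha$ in Proposition~\ref{prop:expand}. For $i\le p$, the $i$th derivative of $F_n-1$ with respect to $\theta$ is $O(n^{i-\alpha}\log n)$. Rewrite the $z$-derivatives in terms of these, and apply the maximum principle.

\subsubsection{The converse.}
In part (b), Proposition~\ref{prop:dist} gives $E_n=O(n^{-2\alpha})$. So $\kappa$ is strictly increasing, and $c_n=O(n^{-\alpha})$ by Lemma~\ref{lem:poisson}.

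Split $P_-u_n=P_-(u_n(1-F_n))$ at the frequency $-M$. By the bound for the Lebesgue constants, the low frequency part is $O(n^{-\alpha}\log M)$. Since $[P_-u_n]_\nu\le Cn$, the high frequency part is $O(nM^{-\nu}\log M)$. Taking $M$ to be a large power of $n$, we get $\|G_n\|_\infty=O(n^{-\alpha'})$ with $\alpha'=3\alpha/4$.

By Proposition~\ref{prop:invert}, $V\in\Zy^{1+\alpha'}$ and $\kappa'>0$. Therefore \eqref{eq:expand} holds with $\alpha'$ in place of $\alpha$, and
\[
\|P_-u_n\|_\infty\le\|F_n-1\|_\infty+O\big(n^{-3\alpha/2}(\log n)^2\big)=O(n^{-\alpha}).
\]
A second application of Proposition~\ref{prop:invert} proves (b).

\subsubsection{Sharpness.}
Let $s=1+\alpha$, and fix a noninteger $q<s$ that exceeds every integer $p<s$. Take disjoint arcs $I_j$ and integers $n_j$. The $n_j$ are chosen successively, each large enough for the requirements below.

Let $\zeta_j$ be the indicator function of the middle half of $I_j$, mollified at the scale $n_j^{-1/2}$. At an endpoint $x_j$ of this middle half, $|P_-\zeta_j(x_j)|\ge c\log n_j$. Also $\|(P_-\zeta_j)^{(i)}\|_\infty\le Cn_j^{i/2}\log n_j$ for each fixed $i$. Put
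\[
\varphi_j:=n_j^{-s}\zeta_j\cos n_j\theta,\qquad \kappa:=\theta+\sum_j\varphi_j.
\]
Since $\|\varphi_j^{(i)}\|_\infty\le Cn_j^{i-s}$ and the $n_j$ are lacunary, we have $V\in\Zy^s$ and $\kappa'\ge1/2$. Moreover, $\tilde\varphi_j-n_j^{-s}\zeta_j\sin n_j\theta$ is smaller than any power of $1/n_j$ in each $C^i$ norm. If $s=k$ is an integer, the disjointness of the arcs therefore gives $V^{(k)}\in L^\infty$.

Let $n=n_j$ and $\kappa^0=\theta+\sum_{i<j}\varphi_i$. We have $\kappa^0=\theta$ on $I_j$, so in the norm $\|\cdot\|_{q,n}$
\[
e^{in(\kappa^0+\varphi_j)}=e^{in\kappa^0}+e^{in\theta}(e^{in\varphi_j}-1)
=e^{in\kappa^0}+\frac i2n^{-\alpha}\zeta_j(1+e^{2in\theta})+O(n^{-2\alpha}).
\]
The function $P_-(\zeta_je^{2in\theta})$ is smaller than any power of $1/n$. Proposition~\ref{prop:expand} applies to the smooth phase $\kappa^0$ with any exponent, so $\|P_-e^{in\kappa^0}\|_{q,n}\le n^{-\alpha}$ once $n_j$ is large. Since $q<s$, the later terms $\varphi_i$ are as small as we like in $C^q$ once the $n_i$ are large. Therefore
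\[
P_-u_n=\frac i2n^{-\alpha}P_-\zeta_j+O(n^{-\alpha})\quad\text{in the norm }\|\cdot\|_{q,n}.
\]
Insert this in \eqref{eq:expand} and differentiate $p$ times at $x_j$. Near $x_j$ we have $\overline{u_n}=e^{-in\theta}e^{-in\varphi_j}$. The term in which all derivatives fall on $e^{-in\theta}$ has modulus at least $c\,n^{p-\alpha}\log n$. All other terms are $O(n^{p-\alpha})$, and so is the error in passing from $\theta$-derivatives to $z$-derivatives. This proves (c). \qed

\end{document}
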